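\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ncols}[1]{\| #1 \|}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\title{Forbidding the $r$-extension of $C_4$ -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anstee, Sali and Wu showed that $\forb(n,\one_{r-2}\times C_4)=\Theta(n^{r-1/2})$ for $r\ge4$, which disproves the Anstee--Sali conjecture. Their argument rests on a theorem of Anstee, Koch, Raggi and Sali and a theorem of Mubayi. We give a short proof that uses neither. One induction on $n$ yields the upper bound $6n^{r-1/2}$ for all $n\ge1$ and $r\ge4$.
\end{abstract}

\section{Introduction}

Call a $(0,1)$-matrix \emph{simple} if its columns are distinct, and write $\ncols{A}$ for the number of columns of $A$. We identify a column with the set of rows in which it has a $1$. A matrix $F$ is a \emph{configuration} of $A$, written $F\prec A$, if deleting and permuting rows and columns can turn $A$ into $F$. Otherwise $A$ \emph{avoids} $F$. The maximum of $\ncols{A}$ over the simple $n$-rowed matrices avoiding $F$ is denoted by $\forb(n,F)$. See \cite{survey} for background.

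\begin{defn}
The \emph{product} $A\times B$ has one column for each pair of a column of $A$ and a column of $B$, obtained by writing the first above the second.
\end{defn}

We write $\one_k$ for the column of $k$ ones and $K_k$ for the $k\times2^k$ matrix of all $(0,1)$-columns. Factors $\one_0$ and $K_0$ in a product are ignored. The $h\times h$ identity matrix, its $(0,1)$-complement and the upper triangular matrix of ones are $I_h$, $I_h^c$ and $T_h$. The incidence matrix of the four-cycle is $C_4=I_2\times I_2$, and its \emph{$r$-extension} is
\[
F_r=\one_{r-2}\times I_2\times I_2 .
\]

Anstee and Sali proposed that products determine the growth of $\forb(n,F)$.

\begin{conj}[\cite{AS}]\label{conj}
Let $X(F)$ be the least $p$ such that every product of $p$ large matrices of the forms $I_h$, $I_h^c$, $T_h$ has $F$ as a configuration. Then $\forb(n,F)=\Theta(n^{X(F)-1})$.
\end{conj}

The following theorem refutes Conjecture~\ref{conj}, since its exponent is not an integer. The counterexample originates with Wu \cite{Wu}.

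\begin{theorem}[Anstee, Sali and Wu \cite{ASW}]\label{main}
For every fixed $r\ge4$,
\[
\forb(n,F_r)=\Theta(n^{r-1/2}).
\]
\end{theorem}

In \cite{ASW} the lower bound is quoted from Mubayi \cite{Mubayi}. The upper bound is reduced to the case $r=4$, and then, through two generations of inductive children, to the theorem of Anstee, Koch, Raggi and Sali \cite{AKRS} that a simple $n$-rowed matrix avoiding $I_2\times I_2$ and $T_2\times T_2$ has $O(n^{3/2})$ columns. The difficulty of the upper bound lies in that theorem.

Our observation is that one should forbid $\one_2\times I_2$ in place of $T_2\times T_2$. This matrix is listed among the inductive children in \cite{ASW}, but is not used there. Avoiding it says that two columns with two common elements are nested. This makes the repeated columns in Standard Induction essentially disjoint, and no further analysis of their structure is needed. We also treat all $r$ at once, without listing any children.

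The remaining ideas are borrowed. Standard Induction is described in \cite{survey} and is the method of \cite{ASW}. The plan of finding a row with $O(\sqrt n)$ repeated columns, by attaching to the rows sets with bounded pairwise intersections, is as we recall it the plan of \cite{AKRS}. The lower bound is the familiar colouring of $r$-sets by their sums, using the Sidon property of a parabola; compare Erd\H{o}s and Tur\'an \cite{ET} and Lazebnik and Mubayi \cite{LM}. None of these papers is needed to follow the proof.

\section{Proof of the theorem}

We begin with the construction.

\begin{proposition}\label{lower}
For fixed $r\ge2$ we have $\forb(n,F_r)=\Omega(n^{r-1/2})$.
\end{proposition}

\begin{proof}
Let $q$ be the power of $3$ with $q^2\le n<9q^2$, and label $q^2$ of the rows by the points of $\mathbb{F}_q^2$. Put $\varphi(a,b)=b-a^2$, and colour each $r$-subset of $\mathbb{F}_q^2$ by the value of $\varphi$ at the sum of its points. Some colour class has at least $\binom{q^2}{r}/q=\Omega(n^{r-1/2})$ members. Take these as the columns of $A$.

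Suppose that $F_r\prec A$. All columns of both matrices have exactly $r$ ones, so $A$ has four distinct columns of the form
\[
W\cup\{x,y\},\quad W\cup\{x',y\},\quad W\cup\{x,y'\},\quad W\cup\{x',y'\},
\]
where $|W|=r-2$. Their sums are $s$, $s+u$, $s+v$, $s+u+v$, where $u=(u_1,u_2)=x'-x$ and $v=(v_1,v_2)=y'-y$ are nonzero. The four colours agree, so
\[
0=\varphi(s+u+v)-\varphi(s+u)-\varphi(s+v)+\varphi(s)=-2u_1v_1 .
\]
By symmetry assume $u_1=0$. Then $u_2=\varphi(s+u)-\varphi(s)=0$, contradicting $u\ne0$.
\end{proof}

For the upper bound, let $A$ be simple and let $x$ be one of its rows. Delete row $x$. Let $A-x$ consist of the distinct columns that result, and let $R_x$ consist of one copy of each column that now occurs twice. Thus the columns of $R_x$ are the sets $S$ with $x\notin S$ such that $S$ and $S\cup\{x\}$ are both columns of $A$. The matrices $A-x$ and $R_x$ are simple, and
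\begin{equation}\label{standard}
\ncols{A}=\ncols{A-x}+\ncols{R_x},\qquad A-x\prec A,\qquad K_1\times R_x\prec A .
\end{equation}

\begin{proposition}\label{row}
If a simple matrix $A$ with $n\ge1$ rows avoids $\one_2\times I_2$ and $I_2\times I_2$, then $\ncols{R_x}\le6\sqrt n$ for some row $x$.
\end{proposition}

\begin{proof}
Since $A$ avoids $\one_2\times I_2$, any two of its columns with at least two common elements are nested.

For each $x$, \emph{the columns of $R_x$ of size at least two are pairwise disjoint}. Indeed, suppose that two of them, $S$ and $T$, meet. Then $S\cup\{x\}$ and $T\cup\{x\}$ have two common elements, so we may assume $S\subsetneq T$. But now $S\cup\{x\}$ and $T$ are columns of $A$ that both contain $S$ and are not nested, a contradiction.

The columns of $R_x$ of size one are also pairwise disjoint. Let $\mathcal D_x$ be the larger of these two classes (either one in case of a tie), and form a set $N_x$ by picking one element from each member of $\mathcal D_x$. Then $x\notin N_x$ and, allowing for the empty column,
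\begin{equation}\label{rep}
\ncols{R_x}\le2|N_x|+1 .
\end{equation}

Next, \emph{$|N_x\cap N_z|\le3$ whenever $x\ne z$}. For $y\in N_x\cap N_z$, let $S_y\in\mathcal D_x$ and $T_y\in\mathcal D_z$ be the members from which $y$ was picked. The sets $S_y$ are pairwise disjoint, so at most one contains $z$. Likewise at most one $T_y$ contains $x$. If $|N_x\cap N_z|\ge4$, we can therefore find distinct $y,y'$ with $z\notin S_y\cup S_{y'}$ and $x\notin T_y\cup T_{y'}$. On the four rows $x,z,y,y'$, the columns
\[
S_y\cup\{x\},\quad S_{y'}\cup\{x\},\quad T_y\cup\{z\},\quad T_{y'}\cup\{z\}
\]
of $A$ restrict to $\{x,y\}$, $\{x,y'\}$, $\{z,y\}$, $\{z,y'\}$. This is the forbidden $I_2\times I_2$.

Finally, choose $x$ with $|N_x|$ least, and put $t=\lceil\sqrt n\,\rceil\le n$. Counting the union of the sets $N_z$ over any $t$ rows $z$ gives $n\ge t|N_x|-3\binom t2$. Hence
\[
|N_x|\le\frac nt+\frac{3(t-1)}2\le\frac52\sqrt n ,
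\]
and \eqref{rep} gives $\ncols{R_x}\le5\sqrt n+1\le6\sqrt n$.
\end{proof}

In the next statement the factor $K_k$ records how many times we have passed to the repeated columns.

\begin{proposition}\label{upper}
Let $r\ge4$ and $0\le k\le r-2$. If $A$ is a simple matrix with $n\ge1$ rows and $K_k\times A$ avoids $F_r$, then $\ncols{A}\le6n^{r-k-1/2}$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $k$ simultaneously. If $n=1$, then $\ncols{A}\le2$. Let $n\ge2$ and put $\alpha=r-k-\frac12$. We first find a row $x$ with $\ncols{R_x}\le6n^{\alpha-1}$.

If $k<r-2$, any row will do: \eqref{standard} gives $K_{k+1}\times R_x\prec K_k\times A$, so the induction hypothesis applies to $R_x$ with $k+1$ in place of $k$.

If $k=r-2$, note that up to the order of rows and columns
\[
F_r=\one_{r-2}\times(I_2\times I_2)=(\one_{r-4}\times I_2)\times(\one_2\times I_2).
\]
Both $\one_{r-2}$ and $\one_{r-4}\times I_2$ are configurations of $K_{r-2}$. Hence $A$ avoids $I_2\times I_2$ and $\one_2\times I_2$. As $\alpha-1=\frac12$, Proposition~\ref{row} supplies the row.

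In either case $K_k\times(A-x)$ avoids $F_r$, so \eqref{standard} and the induction hypothesis give
\[
\ncols{A}\le6(n-1)^\alpha+6n^{\alpha-1}\le6(n-1)n^{\alpha-1}+6n^{\alpha-1}=6n^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{upper} with $k=0$ gives $\forb(n,F_r)\le6n^{r-1/2}$, and Proposition~\ref{lower} gives the matching lower bound.
\end{proof}

\section{Remark}

The assumption $r\ge4$ was used only to form $\one_{r-4}\times I_2$, and it cannot be dropped. Viewed as sets of columns, any two rows of $T_h$ are nested, while no two rows of $C_4$ are. So $T_h\times T_h\times T_h$ avoids $C_4$, and $\forb(n,F_r)=\Omega(n^3)$ for $r=2,3$.

Since $\one_2\times I_2\prec T_2\times T_2$, the hypothesis of Proposition~\ref{row} is stronger than that of the theorem in \cite{AKRS}. We have not reproved that theorem; Theorem~\ref{main} does not require it.

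\section{AI-assistant disclosure}

The argument and the text of this note were produced by an AI assistant. The descriptions of the methods of \cite{AKRS}, \cite{ET} and \cite{LM} are from memory, and no step of the proof depends on them.

\end{document}
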